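\documentclass[a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{question}{\bf Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Admissible parameters of perfect $2$-colorings of Hamming graphs over arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bespalov, Krotov, Matiushev, Taranenko, and Vorob'ev conjectured that two divisibility conditions are sufficient for the existence of a perfect $(b,c)$-coloring, $b\ge c\ge2$, of some Hamming graph $H(n,q)$, and proved this for prime $q$. We show that for every $q$, prime power or not, the conditions are sufficient if the ratio $b:c$ is fixed and $b+c$ is large. For $q=p^s$ with $p$ prime, we show that they are sufficient if $c\ge q^4/8$, and also if $c>(p-1)^3$ and $b+c$ is large. In particular, the conjecture has at most finitely many exceptions for each $q=2^s$. Some exceptions are unavoidable: we disprove the conjecture for every composite $q$ other than $4$ and $8$.
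\end{abstract}

\section{Introduction}

A coloring of the vertices of a regular graph in two colors is called a \emph{perfect $2$-coloring} with parameters $(b,c)$, or a \emph{$(b,c)$-coloring}, if every vertex of the first color has exactly $b$ neighbors of the second color and every vertex of the second color has exactly $c$ neighbors of the first color. The same objects are known as equitable $2$-partitions and as completely regular codes with covering radius $1$.

We consider such colorings of the Hamming graph $H(n,q)$. A $(b,c)$-coloring of $H(n,q)$ extends to $H(n+1,q)$, so the first question about a pair $(b,c)$ of positive integers is whether a coloring exists for some $n$. If it does, the pair is called \emph{admissible} for $q$. By \cite[Proposition~3.1, Theorem~3.3]{BKMTV}, every admissible pair satisfies
\begin{equation}\label{eq:feas}
q \text{ divides } b+c,\qquad \frac{b+c}{\gcd(b,c)} \text{ divides a power of } q.
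\end{equation}
We call the pairs satisfying \eqref{eq:feas} \emph{feasible}. Bespalov, Krotov, Matiushev, Taranenko, and Vorob'ev \cite[Conjecture~3]{BKMTV} conjectured that \emph{every feasible pair with $b\ge c\ge2$ is admissible}. (Their formulation mentions only the second condition; we take the first one as understood.) Below, ``the conjecture'' means this statement.

The binary case goes back to Fon-Der-Flaass \cite{FDF}. In \cite[Theorems~5.2 and~5.4]{BKMTV}, a pair is shown to be admissible if $q$ is a prime power and $(b+c)/\gcd(b,c)$ is a power of $q$, which proves the conjecture for prime $q$. Bespalov \cite{Besp} proved it for $q=4$. Additive codes lead to the multispreads of Krotov \cite{Kro}, whose parameters were determined for several prime powers $q$ by Krotov and Mogilnykh \cite{KM}. For $q=p^s$, they do not cover the pairs where $b$ and $c$ are coprime and $b+c$ is not a power of $q$. For arbitrary $q$, the case $b+c=2q$ was settled by Mogilnykh and Valyuzhenich \cite{MV} and by Mogilnykh, Taranenko, and Vorob'ev \cite{MTV}. Recent results on the smallest $n$ can be found in \cite{GK}. If $q$ is not a prime power, then, as far as we know, even the set of possible densities $c/(b+c)$ has not been determined.

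We prove the following results.
\begin{itemize}
\item For every $q$ and every fixed ratio $b:c$, all but finitely many feasible pairs are admissible (Theorem~\ref{th:all}). So the densities of perfect $2$-colorings of $q$-ary Hamming graphs are exactly the numbers in $(0,1)$ whose denominators divide a power of $q$.
\item For $q=p^s$, the conjecture holds if $c\ge q^4/8$, and also if $c>(p-1)^3$ and $b+c$ is large (Theorem~\ref{th:pp}). For $q=2^s$, this leaves only finitely many pairs.
\item The conjecture is false for every composite $q\notin\{4,8\}$ (Theorem~\ref{th:false}).
\end{itemize}
The first result is an analog of the theorem of Graver and Jurkat \cite{GJ} and Wilson \cite{Wil} on designs of large index. As in their work, our last step adds a signed solution to a large multiple of a nonnegative one. Here the main difficulty is to find any nonnegative solution when $q$ has several prime divisors.

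The paper is organized as follows. Section~\ref{s:pre} contains definitions and simple facts. In Section~\ref{s:nec}, we prove two nonexistence results. Section~\ref{s:con} is devoted to constructions: Sections~\ref{s:add} and~\ref{s:sel} treat prime powers, and Sections~\ref{s:round}--\ref{s:cover} treat arbitrary $q$. In Section~\ref{s:adm}, we deduce the results on admissible parameters, and in Section~\ref{s:end} we list what remains open.

\section{Notations, definitions, and easy observations}\label{s:pre}

Throughout, $q\ge2$, and a \emph{group} is a finite direct product of elementary abelian $p$-groups, where $p$ runs over the prime divisors of $q$. The $p$-component of a group $G$ is denoted by $G_p$. We fix a group $Q$ of order $q$, put $q_p=|Q_p|$, and take $Q^n$ as the vertex set of $H(n,q)$. A \emph{line} (a \emph{plane}) is obtained by fixing all coordinates except one (two); the free coordinates are its \emph{directions}.

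Let $L$ be the Laplacian, $Lf(x)=\sum_{y\sim x}(f(x)-f(y))$. Thus $L=q\sum_j(I-E_j)$, where $E_j$ averages over the $j$th coordinate. For $b,c>0$, a $\{0,1\}$-valued function $f$ is the indicator of the first color of a $(b,c)$-coloring if and only if
\begin{equation}\label{eq:L}
Lf=(b+c)f-c .
\end{equation}

Let $G$ be a group. A function $D\colon G\setminus\{0\}\to\Z_{\ge0}$ is \emph{realizable} if there is a map $\Phi\colon Q^n\to G$, for some $n$, such that for all $x$ and all $\delta\ne0$ exactly $D(\delta)$ neighbors $y$ of $x$ satisfy $\Phi(y)=\Phi(x)+\delta$. In this case
$$
L(f\circ\Phi)=(L_Df)\circ\Phi,\qquad\text{where } L_Df(z)=\sum_{\delta\ne0}D(\delta)\bigl(f(z)-f(z+\delta)\bigr).
$$
This is the covering method of \cite[Section~4.1]{BKMTV} with the loops ignored. We write $\one_V$ for the indicator of a set $V$; when speaking of realizability, we disregard its value at $0$.

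\begin{lemma}\label{l:easy}
\begin{enumerate}
\item A sum of realizable functions is realizable. A realizable function on a subgroup, extended by zero, is realizable.
\item If $V$ is a subgroup whose order divides $q$, then $\frac{q}{|V|}\one_V$ is realizable.
\item If $\mu\one_G$ is realizable, $\mu>0$, and $0<t<|G|$, then $(\mu(|G|-t),\mu t)$ is admissible.
\item If $(b,c)$ is admissible, then so is $(gb,gc)$ for every positive integer $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $\Phi_1(x)+\Phi_2(y)$ on disjoint sets of coordinates. For (2), use a homomorphism of $Q$ onto $V$. For (3), take the preimage of any $t$-subset of $G$. For (4), replace $f(x)$ by $f(x^1+\dots+x^g)$, as in \cite[Theorem~4.6]{BKMTV}.
\end{proof}

A \emph{partition} of a vector space, or of a subset of it, is a family of subspaces that contains each of its nonzero vectors exactly once and no other nonzero vectors. The next fact is classical, see \cite{Bu}.

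\begin{lemma}\label{l:bu}
Let $W$ be a subspace of a space $V$ over $\F_p$. If $\dim W\ge t$ and $t$ divides $\dim V-\dim W$, then $V\setminus W$ has a partition into $t$-dimensional subspaces. In particular, $V$ has such a partition if $t$ divides $\dim V$.
\end{lemma}

\begin{proof}
By induction, we may assume that $\dim V-\dim W=t$. Identify $W$ with a field and $V$ with $W\times T$, where $T$ is a $t$-dimensional subspace of $W$. The subspaces $\{(ax,x)\mid x\in T\}$, $a\in W$, form the required partition.
\end{proof}

\section{Necessary conditions on parameters of perfect colorings}\label{s:nec}

Let $C$ be the first color of a $(b,c)$-coloring of $H(n,q)$, and let $b+c=qi$. For $x\in C$, denote by $t_j(x)$ the number of vertices of $C$ on the line of direction $j$ through $x$, and put $J(x)=\{j\mid t_j(x)<q\}$. For $j\in J(x)$, this line contains a vertex of the second color, so $1\le t_j(x)\le c$. Since $b=\sum_{j\in J(x)}(q-t_j(x))$, we have
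\begin{equation}\label{eq:t}
\sum_{j\in J(x)}t_j(x)=(|J(x)|-i)\,q+c .
\end{equation}

\begin{theorem}\label{th:local}
If $(b,c)$ is admissible and $b+c=qi$, then $c\ge\min\{i,\,q/i\}$.
\end{theorem}

\begin{proof}
Suppose that $c<i$ and $ci<q$, and put $k=|J(x)|$ for some $x\in C$. As $c<q$, \eqref{eq:t} gives $k\ge i$. If $k=i$, then \eqref{eq:t} gives $c\ge i$. If $k>i$, then it gives $(k-i)q\le(k-1)c\le(k-i)ic$, that is, $q\le ic$. Both conclusions contradict our assumption.
\end{proof}

For $q=6$, we need a finer argument.

\begin{proposition}\label{p:six}
The pair $(22,2)$ is not admissible for $q=6$.
\end{proposition}

\begin{proof}
Let $f=\one_C$ define such a coloring of $H(n,6)$, so that $i=4$ and $|C|=6^n/12$. By \eqref{eq:t}, for every $x\in C$ the set $J(x)$ consists of three \emph{double} directions ($t_j=2$) and two \emph{single} ones ($t_j=1$). For a double direction $j$, let $x^j$ be the second vertex of $C$ on the corresponding line. The other four vertices of this line have no further neighbors in $C$. So the number $N_{jl}(x)$ of vertices of $C$ in the plane through $x$ with directions $j$ and $l$ is
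\begin{equation}\label{eq:N}
N_{jl}(x)=t_l(x)+t_l(x^j)\qquad\text{if $j$ is double.}
\end{equation}

1. \emph{If a line $\ell$ lies in $C$, then every plane through $\ell$ meets $C$ in a union of lines parallel to $\ell$.}
Call such lines rows, and let $j$ be the other direction of the plane. Every column meets $C$. If some row is neither contained in $C$ nor disjoint from it, then the condition $c=2$ shows that this row has one vertex of $C$ and that the five columns missing this vertex have one vertex of $C$ each. Then $j$ is single at exactly five vertices of $\ell$. Otherwise, $j$ is single at zero or six vertices of $\ell$. The sum of these numbers over all $j$ is $12$, so the number five does not occur.

Hence all $t_j$ are constant along $\ell$, and if $j$ is double on $\ell$, then the vertices $x^j$, $x\in\ell$, form a line in $C$. In particular, $J(x^j)=J(x)$ for all $x\in C$ and all double $j$.

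2. \emph{We have $N_{jl}(x)=3$ for all distinct $j,l\in J(x)$.}
Put $a_T=\prod_{j\in T}(I-E_j)f$. By \eqref{eq:L}, $\sum_{l\notin T}a_{T\cup\{l\}}=(4-|T|)a_T$ for $T\ne\emptyset$. Note that $a_{T\cup\{l\}}(x)=0$ if $a_T$ is constant on the line of direction $l$ through $x$. Call a number $k\ge1$ \emph{stable} if $a_T$ is constant on $\ell$ whenever $x\in\ell\subseteq C$, $T\subseteq J(x)$, and $|T|=k$. For stable $k$ we get
\begin{equation}\label{eq:a}
\sum_{l\in J(x)\setminus T}a_{T\cup\{l\}}(x)=(4-k)\,a_T(x)\qquad(x\in C,\ T\subseteq J(x),\ |T|=k).
\end{equation}
On $C$, we have $a_{\{j\}}=1-t_j/6$ and
\begin{equation}\label{eq:aa}
a_{\{j,l\}}=a_{\{j\}}+a_{\{l\}}-1+N_{jl}/36 .
\end{equation}
So $1$ is stable by step 1. Next, $2$ is stable: for a pair containing a double direction, use \eqref{eq:N}, \eqref{eq:aa}, and step 1; for the remaining pair, use \eqref{eq:a} with $k=1$. Finally, $3$ is stable, because the ten equations \eqref{eq:a} with $k=2$ determine the ten values $a_T(x)$ with $|T|=3$. Indeed, their matrix is the adjacency matrix of the Petersen graph, which is nonsingular.

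Put $w_l=a_{J(x)\setminus\{l\}}(x)$. Applying \eqref{eq:a} for $k=3,2,1$, we obtain $a_T(x)=\sum_{l\in J(x)\setminus T}w_l$ for all $T\subseteq J(x)$ with $1\le|T|\le3$. Since $\sum_ja_{\{j\}}(x)=22/6$, we have $\sum_lw_l=11/12$. Hence $a_{\{j,l\}}=a_{\{j\}}+a_{\{l\}}-11/12$ at $x$, and \eqref{eq:aa} gives $N_{jl}(x)=3$.

3. For a $5$-set $J$ and a pair $P\subset J$, let $C_{J,P}$ consist of those $x\in C$ with $J(x)=J$ whose single directions form $P$. Let $J$ be the disjoint union of two pairs $P$, $P'$ and $\{j\}$. By \eqref{eq:N} and step 2, the map $x\mapsto x^j$ is a bijection from $C_{J,P}$ to $C_{J,P'}$. Since the Petersen graph is connected, the ten sets $C_{J,P}$ with a given $J$ have the same size. Thus $10$ divides $|C|=6^n/12$, a contradiction.
\end{proof}

\section{Constructions of perfect colorings}\label{s:con}

\subsection{Additive coverings}\label{s:add}

The coverings in this section are multispreads in the sense of \cite{Kro,KM}. Parts (1) and (2) of the next lemma are known, and the proof of (3) is close to the switching arguments of \cite{KM}.

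\begin{lemma}\label{l:add}
Let $q=p^s$ with $p$ prime, and let $G=\F_p^m$, $m\ge s$. The function $\mu\one_G$ is realizable in each of the following cases:
\begin{enumerate}
\item $s$ divides $m$;
\item $\mu$ is a nonnegative integer combination of the coprime numbers $q/p$ and $(q-1)/(p-1)$, in particular, $\mu\ge q^2/2$;
\item $m\ge2s^3$ and $\mu\ge p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{l:easy}(1,2). Case (1) follows from Lemma~\ref{l:bu}.

In case (2), the one-dimensional subspaces give $\mu=q/p$. Identify $G$ with a field and take an $s$-dimensional subspace $V$. The subspaces $aV$, $a\in G^*/\F_p^*$, give $\mu=(q-1)/(p-1)$, cf.\ \cite[p.~83]{Hir}. The product of these two coprime numbers is at most $q^2/2$, so every $\mu\ge q^2/2$ is a nonnegative combination of them.

In case (3), we may assume $s\ge2$. Put $t=(s-1)(2s-1)$ and $V=\F_p^t$. We have $t\equiv1\pmod s$ and $t\ge s+1$. Let $U\subset V$ have dimension $s-1$, and choose $W\supset U$ of dimension $s+1$. A partition of $V\setminus W$ into $s$-dimensional subspaces, together with the $p+1$ hyperplanes of $W$ through $U$, realizes $\one_V+p\one_U$. The function $p\one_U$ is also realizable. Now partition $V$ into $(s-1)$-dimensional subspaces $U_k$; there are more than $p$ of them. For $0\le e<p$,
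$$
\sum_{k\le e}(\one_V+p\one_{U_k})+\sum_{k>e}p\one_{U_k}=(p+e)\one_V\quad\text{on }V\setminus\{0\}.
$$
Hence $\mu\one_V$ is realizable for all $\mu\ge p$. Since $m\ge st$, we can write $m=jt+as$ with $1\le j\le s$ and $a\ge0$. By Lemma~\ref{l:bu}, $G$ has a partition into subspaces of dimensions $t$ and $s$, and the claim follows.
\end{proof}

\subsection{A construction with a selecting coordinate}\label{s:sel}

In this section, $q=p^s$ with $p$ prime. By an \emph{$(N,c)$-system} we mean a list of $N$ functions $f_1,\dots,f_N$ with values in $\{0,1\}$, defined on one Hamming graph, such that $Lf_k=Nf_k-c$ for all $k$ and $\sum_kf_k=c$. We allow $c=0$ and $c=N$.

The next construction gives values of $c$ coprime to $p$. For $d=2$ and $|A|=q$, it gives the $(2q-3,3)$-colorings known from the splitting construction II of \cite{BKMTV}; see also \cite[Construction~D]{MTV}.

\begin{lemma}\label{l:sel}
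Let $d>1$ be a power of $p$, let $E$ be a space over $\F_p$, and let $A=\F_d\times E$. Suppose that $A$ has a partition in which every subspace either has order $q$, or lies in $\{0\}\times E$ and has order between $q/d$ and $q$. Then a $(d|A|,c)$-system exists for
$$
c=0,d,2d,\dots,d|A|\qquad\text{and for}\qquad c=d+(d-1)w,\quad w=0,\dots,d-1.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{l:easy}, $d\one_A$ is realized by some map $\Phi$. For $T\subseteq A$, the indicators of $\Phi^{-1}(T+a)$, $a\in A$, each taken $d$ times, form a $(d|A|,d|T|)$-system. This gives the first series.

For the second series, let $D$ be the sum of the indicators of the subspaces of order $q$ in the partition. It is realizable, equals $1$ outside $\{0\}\times E$, and takes values $D(0,v)\in\{0,1\}$ for $v\ne0$. The other subspaces show that $D_*(v)=d(1-D(0,v))$ is realizable on $E$. Let $\Gamma=A^{d+1}\times E$. We write its elements as $((x_j,v_j)_j,v_*)$, where $j\in\F_d\cup\{\infty\}$. Placing $D$ on each factor $A$ and $D_*$ on the last factor, we get a realizable function $\Delta$ on $\Gamma$. It is enough to construct the system on $\Gamma$, with $L_\Delta$ in place of $L$.

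Choose $Z\subseteq\F_d$ with $|Z|=d-w$. Put $\sigma=\sum_{j\in\F_d}x_j$, $\tau=\sum_{j\in\F_d}jx_j$, and
$$
R_\infty=\{x\mid\sigma=0,\ \tau\in Z\},\qquad
R_k=\{x\mid x_\infty=k,\ \tau-k\sigma\notin Z\},\quad k\in\F_d .
$$
These $d+1$ sets are pairwise disjoint, and membership in $R_k$ does not depend on $x_k$. For $k\in\F_d\cup\{\infty\}$, let $f_k$ be the indicator of the set
$$
x\in R_k,\qquad v_*+\sum_{j\ne k}v_j=0,
$$
where $j$ runs over $\F_d\cup\{\infty\}$. The function $f=\sum_kf_k$ takes values in $\{0,1\}$.

The function $f_k$ does not depend on the $k$th factor $A$. Adding $v\ne0$ to $v_*$, or to one of the $d$ variables $v_j$ with $j\ne k$, has the same effect on $f_k$, and the total multiplicity of these moves is $D_*(v)+dD(0,v)=d$. So we may calculate $L_\Delta f_k$ as if $D=1$ and $D_*=0$. This gives
$$
L_\Delta f_k=d|A|f_k-\sum_{j\ne k}r_{kj}(x),
$$
where $r_{kj}(x)$ is the number of points of $R_k$ that agree with $x$ outside position $j$.

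For $j\in\F_d$, we have $r_{\infty j}=1$ and $r_{j\infty}=0$ if $\tau-j\sigma\in Z$, and the reverse otherwise. These terms contribute $d$ in total. For distinct $k,j\in\F_d$, the value $\tau-k\sigma$ runs over $\F_d$ together with $x_j$. So $r_{kj}=w$ if $x_\infty=k$, and $r_{kj}=0$ otherwise. These terms contribute $(d-1)w$. Thus $L_\Delta f=d|A|f-c$ with $c=d+(d-1)w$.

For each $(\alpha,\beta,v)\in\F_d\times\F_d\times E$, choose a translation of $\Gamma$ that adds $(\alpha,\beta,\alpha,v)$ to $(\sigma,\tau,x_\infty,v_*)$ and fixes all $v_j$. There are $d|A|$ such triples. A given point is moved into the support of $f_\infty$ by $d-w$ of these translations, and into the support of each $f_k$, $k\in\F_d$, by $w$ of them. Since $d-w+dw=c$, the corresponding translates of $f$ form a system.
\end{proof}

\begin{remark}
For arbitrary $q$ and a prime power $d$ dividing $q$, the same calculation with $|A|=q$, $D=1$, and $v_*=0$ gives $(dq-c,c)$-colorings of $H(d+1,q)$ for $c=d+(d-1)w$, provided $c<dq$. For example, we get $(13,5)$- and $(11,7)$-colorings of $H(4,6)$. Both pairs are listed as open in \cite[Appendix~A.3]{BKMTV}, with the lower bound $n\ge4$.
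\end{remark}

Systems can be added up, in the spirit of the invasion construction of \cite{BKMTV}.

\begin{proposition}\label{p:glue}
Under the hypothesis of Lemma~\ref{l:sel}, let $p^m=d|A|q^a$ with $a\ge1$. Then $(p^m-c,c)$ is admissible whenever $(d-1)^2<c\le p^m/2$.
\end{proposition}

\begin{proof}
Choose $w\in\{0,\dots,d-1\}$ with $w\equiv-c\pmod d$, and put $c_1=d+(d-1)w$. Then $c_1\equiv c\pmod d$ and $c_1\le d^2-d+1<c+d$, so $c_1\le c$. Put $K=q^a$. Since $c\le(K-1)d|A|$, we can write $c=c_1+\dots+c_K$, where $c_2,\dots,c_K$ are multiples of $d$ between $0$ and $d|A|$.

Let $W$ be a subspace of order $d|A|$ in $G=\F_p^m$. As $|A|\ge q$, Lemma~\ref{l:bu} shows that $\one_{G\setminus W}$ is realized by some map $\Phi$. For each $k$, take a $(|W|,c_k)$-system in its own variables $y^k$, and index its functions $f_z$ by the elements $z$ of the $k$th coset of $W$. Put
$$
f(x,y^1,\dots,y^K)=f_{\Phi(x)}(y^k)\qquad\text{if $\Phi(x)$ lies in the $k$th coset.}
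$$
At such a vertex, changing $x$ contributes $(|G|-|W|)f-\sum_{l\ne k}c_l$ to $Lf$, changing $y^k$ contributes $|W|f-c_k$, and the other variables contribute nothing. So $Lf=p^mf-c$.
\end{proof}

\subsection{Rounding of arrays}\label{s:round}

We now turn to arbitrary $q$. The plan is to construct a fractional coloring whose averages have suitable denominators, and then to round it without changing these averages. We begin with the rounding.

Let $G$ be a finite set. An \emph{array} is a map $A_1\times\dots\times A_r\to\mathbb{R}^G$. Its \emph{averages in direction $k$} are obtained by averaging over the $k$th argument. An array is \emph{deterministic} if all its entries are standard basis vectors. Given sets $B_k$, we also regard an array on $\prod_kA_k$ as an array on $\prod_k(A_k\times B_k)$ that does not depend on the $B_k$.

\begin{lemma}\label{l:round}
Let $p_1,\dots,p_r$ be primes, and let $\mathcal U$ be a finite family of arrays on $\prod_kA_k$ whose entries are probability vectors with positive coordinates. Suppose that for each $k$ all their averages in direction $k$ lie in $\Z[1/p_k]^G$. Then there are sets $B_k$, with $|B_k|$ a power of $p_k$, such that for every $u\in\mathcal U$ some deterministic array on $\prod_k(A_k\times B_k)$ has the same averages as $u$ in all $r$ directions.
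\end{lemma}

\begin{proof}
A \emph{trade} is a tensor product of $r+1$ differences of two distinct standard basis vectors, one difference for each $A_k\times B_k$ and one for $G$. The trades generate the lattice of integer arrays whose sums vanish in all $r$ directions and over $G$. Let $\mathcal A(u)$ be the affine space of arrays that have the same averages as $u$ and whose entries have coordinate sum $1$. Let $\mathcal S(u)$ be the set of its deterministic members. We prove by induction on $r$ that the $B_k$ can be chosen so that, for all $u\in\mathcal U$,
\begin{itemize}
\item[(a)] $u$ is an interior point of the convex hull of $\mathcal S(u)$ in $\mathcal A(u)$;
\item[(b)] every trade is a difference of two members of $\mathcal S(u)$.
\end{itemize}
For $r=0$, this is clear. Let $r\ge1$ and $R=\Z[1/p_r]$. Apply the induction hypothesis to all slices $u_a=u(\cdot,\dots,\cdot,a)$, where $a\in A_r$ and $u\in\mathcal U$. This gives $B_1,\dots,B_{r-1}$.

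Fix $u$, and consider the tuples $w=(w_a)_{a\in A_r}$ with $w_a\in\mathcal A(u_a)$ and $\sum_aw_a=\sum_au_a$. The $R$-valued tuples are dense among them. Indeed, $R$-valued arrays are dense in each $\mathcal A(u_a)$, and the prescribed sum is $R$-valued. Hence $u$ is a convex combination, with positive coefficients, of finitely many $R$-valued tuples $w$ in which every $w_a$ is interior to the convex hull of $\mathcal S(u_a)$.

Consider the representations of such a $w_a$ as an affine combination of all members of $\mathcal S(u_a)$. They form a rational affine space. It contains a point with positive coordinates, because $w_a$ is interior, and a point with coordinates in $R$, by (b). The points with coordinates in $R$ are therefore dense in it, and one of them has positive coordinates. Fix such a representation for all $u$, $w$, and $a$. Let $|B_r|$ be a power of $p_r$ so large that every coefficient, multiplied by $|B_r|$, is an integer greater than $1$.

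For a given $w$, fill the slices indexed by $\{a\}\times B_r$ with the members of $\mathcal S(u_a)$, using these integers as multiplicities. Every order of filling gives a member of $\mathcal S(u)$, and the mean over all orders is $w$. So $u$ is a convex combination of the arrays obtained in this way, with positive coefficients.

A trade $\theta$ has the form $\theta'$ in one slice and $-\theta'$ in another, where $\theta'$ is a trade in dimension $r-1$. By (b) for the slices, and since all multiplicities are at least $2$, one of our arrays $f$ satisfies $f+\theta\in\mathcal S(u)$. This proves (b). As $f$ has a positive coefficient, $u+\varepsilon\theta$ lies in the convex hull of $\mathcal S(u)$ for small $\varepsilon>0$. The set of trades is closed under negation and spans $\mathcal A(u)-u$, so (a) follows.
\end{proof}

\subsection{Fractional colorings}\label{s:frac}

The \emph{spectrum} of a function on a group $\Gamma$ is the set of characters that occur in its Fourier expansion. For a subgroup $H$, let $E_H$ denote averaging over the cosets of $H$. If $e$ has mean zero on a $p$-group, then $e=\sum_HE_He$, where $H$ runs over the subgroups of index $p$. The spectrum of $E_He$ consists of the characters in the spectrum of $e$ that have kernel $H$.

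Let $\varphi_1,\dots,\varphi_n\in\Hom(Q,\Gamma)$ and $\Phi(x)=\sum_j\varphi_j(x_j)$. For every character $\eta$ of $\Gamma$,
\begin{equation}\label{eq:eig}
L(\eta\circ\Phi)=q\,\bigl|\{j\mid\eta\circ\varphi_j\ne1\}\bigr|\cdot\eta\circ\Phi .
\end{equation}
It is convenient to replace the list $(\varphi_j)$ by a \emph{random homomorphism} $\xi\colon Q\to\Gamma$. All our probability spaces are finite, with rational probabilities. We say that $\eta$ \emph{vanishes} if $\eta\circ\xi$ is the trivial character, and we denote the probability of this event by $\kappa(\eta)$. Note that $\eta$ vanishes if and only if each of its $p$-components does. If $\xi$ is uniform on $\Hom(Q,\Gamma)$ and $\eta$ is a nontrivial character of $\Gamma_p$, then $\eta\circ\xi$ is a uniformly distributed character of $Q_p$, so $\kappa(\eta)=1/q_p$.

\begin{lemma}\label{l:block}
Let $p$ be a prime divisor of $q$, let $K\ge1$, and let $\kappa\in(0,1)$ be rational. There are a $p$-group $X$, a random homomorphism $\xi\colon Q\to X$, and a function $e\colon X\to\Z$ such that $e\equiv-1\pmod{p^K}$ and $\kappa(\eta)=\kappa$ for all $\eta$ in the spectrum of $e$. In particular, $e$ has mean zero.
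\end{lemma}

\begin{proof}
For $\kappa=1/q_p$, take $X=\F_p^K$, a uniform $\xi$, and $e=p^K\one_{\{0\}}-1$.

Given $X$, $\xi$, $e$ for $\kappa$, we pass to $\kappa/q_p$ as follows. For each subgroup $H\subset X$ of index $p$, add a direct factor $X_H=\F_p^{K'}$ with the function $e_H=p^{K'}\one_{\{0\}}-1$. Extend $\xi$ by a component $\xi_H\colon Q\to X_H$ that is uniform if $\xi(Q)\subseteq H$ and is zero otherwise. Put $e'=-\sum_H(E_He)\,e_H$. Since $E_He$ takes values in $\Z[1/p]$, the difference $e'-e=-\sum_H(E_He)(e_H+1)$ takes values in $p^K\Z$ when $K'$ is large. A character in the spectrum of $e'$ is a product $\alpha\beta$, where $\alpha$ is in the spectrum of $e$ and has kernel $H$, and $\beta$ is a nontrivial character of $X_H$. It does not vanish if $\xi(Q)\not\subseteq H$, and it vanishes with conditional probability $1/q_p$ otherwise. So $\kappa(\alpha\beta)=\kappa/q_p$.

Thus $\kappa$ can be made arbitrarily small. Any larger rational value is obtained by replacing $\xi$ by the zero map with a suitable probability.
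\end{proof}

In the next proof, we move denominators from one prime to the next by adding very small corrections. A rational-valued function is \emph{$p$-integral} if the denominators of its values are coprime to $p$.

\begin{proposition}\label{p:frac}
Let $q$ have $r\ge2$ distinct prime divisors, and let $G$ be a group whose order $M$ is divisible by $q$. There are groups $X$ and $S$, a random homomorphism $\xi=(\xi_G,\xi_X,\xi_S)\colon Q\to G\times X\times S$, and a positive function $u$ on $G\times X\times S$ such that
\begin{enumerate}
\item $\xi_S$ is uniform and independent of $(\xi_G,\xi_X)$, and $(\xi_G,\xi_X)=(\varphi,0)$ with positive probability for every $\varphi\in\Hom(Q,G)$;
\item $\sum_{z\in G}u(z,x,y)=1$ for all $x\in X$, $y\in S$;
\item $\kappa(\eta)=1/q$ for all $\eta$ in the spectrum of $u-1/M$;
\item for every prime $p\mid q$, the function $E_{S_p}u$ takes values in $\Z[1/p]$.
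\end{enumerate}
\end{proposition}

\begin{proof}
Fix an event $\Omega$ of probability $1/q$. Let $\xi_G$ be uniform on $\Omega$ and zero outside $\Omega$. We build $X$ and $S$ by adding direct factors, called \emph{blocks}. Every component of $\xi_X$ will be zero on $\Omega$, and $\xi_S$ will be uniform and independent of everything else. This ensures (1).

Choose integers $n_p$ with $\sum_{p\mid q}n_p/|G_p|=1/M$. The function $u$ will be the sum of $r$ functions, one for each prime divisor of $q$, constructed with separate blocks. Fix such a prime $p_1$, denote the others by $p_2,\dots,p_r$, and put $p_{j+r}=p_j$. We abbreviate $q_{p_j}$ to $q_j$. Let
$$
\kappa_0=0,\qquad\kappa_1=\frac{q_1-1}{q_1(q-1)},\qquad\kappa_{k+1}=\frac{q_1\cdots q_k-1}{q-1}\quad(1\le k<r),
$$
so that $\kappa_0<\kappa_1<\dots<\kappa_r<1$.

1. \emph{The construction.} Let $u_0$ be the constant $n_{p_1}/|G_{p_1}|$, and let $t_0=u_0-n_{p_1}\one_{\{0\}}$, a function of mean zero on $G_{p_1}$. We define $t_1,\dots,t_{2r-1}$ recursively and put $u_j=u_0+t_1+\dots+t_j$. Each $t_j$ is given as a finite sum of \emph{terms} with values in $\Z[1/q]$. For $j\le r$, each term $h$ of $t_j$ carries an event $Z_h\supseteq\Omega$ whose conditional probability outside $\Omega$ is $\kappa_j$. The function $t_0$ has one term, which carries $\Omega$.

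Suppose that $t_{j-1}$ is defined. Choose $K\ge1$ such that $(p_1\cdots p_r)^Kh$ is integer-valued for all its terms $h$. For each $h$, add a new block, which is a $p_j$-group, with a function $e_h\equiv-1\pmod{p_j^K}$ of mean zero on it, as follows.
\begin{itemize}
\item If $j\le r$, the block belongs to $X$. The block and $e_h$ are given by Lemma~\ref{l:block} with $\kappa=(\kappa_j-\kappa_{j-1})/(1-\kappa_{j-1})$. The new component $\xi_h$ of $\xi_X$ is zero on $Z_h$. Outside $Z_h$, it is an independent copy of the random homomorphism from that lemma.
\item If $j>r$, the block is $\F_{p_j}^K$, it belongs to $S$, and $e_h=p_j^K\one_{\{0\}}-1$.
\end{itemize}
Put
$$
t_j=\lambda_j\sum_hh\,e_h ,
$$
where $\lambda_j\in\Z[1/p_{j+1}]$ is congruent to $1$ modulo $p_j^K$ and to $0$ modulo $p^K$ for all other primes $p\mid q$ with $p\ne p_{j+1}$. By the Chinese remainder theorem, we can take $\lambda_j=a/p_{j+1}^k$ with $k$ arbitrarily large and $0\le a<(p_1\cdots p_r)^K$. So we may assume that $|t_j|<1/(2r^2M)$ everywhere.

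For $j>r$, the terms of $t_j$ are the functions $\lambda_jhe_h$. For $j\le r$, they are the functions $\lambda_jh\,E_He_h$, where $H$ has index $p_j$ in the new block and $E_He_h\ne0$. Such a term carries the event $\xi_h(Q)\subseteq H$. This event contains $Z_h$, and its conditional probability outside $\Omega$ is $\kappa_{j-1}+(1-\kappa_{j-1})\kappa=\kappa_j$, as required.

Let $u$ be the sum of the functions $u_{2r-1}$ over all $r$ choices of $p_1$. Then $u-1/M$ is a sum of $r(2r-1)$ functions $t_j$. Hence $u>0$. Every $t_j$ has sum zero over $G$, which gives (2).

2. \emph{The spectrum.} For $1\le j\le r$, a character in the spectrum of $t_j$ has the form $\gamma\alpha_1\cdots\alpha_j$. Here $\gamma$ is a nontrivial character of $G_{p_1}$, and $\alpha_k$ is a character of a $p_k$-block of $X$. The events $Z_k$ on which $\alpha_k$ vanishes satisfy $\Omega\subseteq Z_1\subseteq\dots\subseteq Z_j$ and
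$$
\Pr(Z_k)=\frac1q+\Bigl(1-\frac1q\Bigr)\kappa_k .
$$
On $\Omega$, the product vanishes with conditional probability $1/q_1$. Outside $\Omega$, it vanishes exactly on $Z_1$. So it vanishes with probability $\frac1{qq_1}+(1-\frac1q)\kappa_1=\frac1q$.

For $j=r+k$ with $1\le k<r$, the character has the form $\gamma\alpha_1\cdots\alpha_r\beta_1\cdots\beta_k$, where the $\alpha_l$ are as above and $\beta_l$ is a nontrivial character of $S_{p_l}$. For $l\le k$, its $p_l$-component vanishes with probability $1/q_l$, independently of the other such components and of $(\xi_G,\xi_X)$. The remaining components all vanish exactly on $Z_{k+1}$, and $\Pr(Z_{k+1})=q_1\cdots q_k/q$. Again the probability is $1/q$. This proves (3).

3. \emph{The denominators.} By the choice of $K$ and $\lambda_j$, the function $t_{j-1}+t_j=\sum_hh(1+\lambda_je_h)$ is $p_j$-integral, and $t_j$ is $p$-integral for all primes $p\ne p_j,p_{j+1}$. We claim that $u_j$ takes values in $\Z[1/p_{j+1}]$. This holds for $j=0$. For $j\ge1$, the function $u_j=u_{j-1}+t_j$ is $p$-integral for $p\ne p_j,p_{j+1}$ by induction. It is also $p_j$-integral, because
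$$
u_j=(u_{j-1}-t_{j-1})+(t_{j-1}+t_j),
$$
and $u_{j-1}-t_{j-1}$ is integer-valued for $j=1$ and equals $u_{j-2}$, with values in $\Z[1/p_{j-1}]$, for $j\ge2$. The claim follows.

Let $1\le k\le r$. The functions $t_j$ with $j<r+k$ do not depend on $S_{p_k}$, and those with $j\ge r+k$ have mean zero over $S_{p_k}$. Therefore $E_{S_{p_k}}u_{2r-1}=u_{r+k-1}$, which takes values in $\Z[1/p_{r+k}]=\Z[1/p_k]$. Summing over the choices of $p_1$, we get (4).
\end{proof}

\subsection{Coverings of complete multigraphs}\label{s:cover}

\begin{theorem}\label{th:cover}
Let $q\ge2$, and let $M$ be a multiple of $q$ that divides a power of $q$. Let $G$ be the group of order $M$. Then $\mu\one_G$ is realizable for all sufficiently large $\mu$. In other words, some $H(n,q)$ has a coloring in $M$ colors in which every vertex has exactly $\mu$ neighbors of each color different from its own.
\end{theorem}

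\begin{proof}
For prime powers, this is Lemma~\ref{l:add}(2). Otherwise, take $X$, $S$, $\xi$, and $u$ from Proposition~\ref{p:frac}.

1. \emph{Rounding.} Apply Lemma~\ref{l:round} to the arrays $y\mapsto u(\cdot,x,y)$ on $S=\prod_pS_p$, where $x\in X$. We regard the sets $B_k$ as elementary abelian groups and add them to $S$, keeping $\xi_S$ uniform. This preserves the conclusions of the proposition. We obtain a map $h\colon X\times S\to G$ such that the indicator $f$ of the set $\{(z,x,y)\mid z=h(x,y)\}$ satisfies $E_{S_p}f=E_{S_p}u$ for all $p\mid q$.

Every character in the spectrum of $f-u$ is nontrivial on each $S_p$, so it vanishes with probability $\prod_p1/q_p=1/q$. Hence $\kappa(\eta)=1/q$ for all $\eta$ in the spectrum of $f-1/M$. All these characters are nontrivial on $G$, because $f-1/M$ has sum zero over $G$. The same statements hold for the translates $f_a$ of $f$, which are the indicators of the sets $z-h(x,y)=a$, $a\in G$.

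2. \emph{One value of $\mu$.} Take a list of $n$ homomorphisms $Q\to G\times X\times S$ whose frequencies are exactly the probabilities of $\xi$, and let $\Phi$ be as in \eqref{eq:eig}. Then
$$
L(f_a\circ\Phi)=n(q-1)\Bigl(f_a\circ\Phi-\frac1M\Bigr)\qquad\text{for all }a\in G.
$$
So the composition of $\Phi$ with the map $(z,x,y)\mapsto z-h(x,y)$ realizes $\mu_0\one_G$, where $\mu_0=n(q-1)/M$.

3. \emph{The next value.} There are integers $a_\varphi$, $\varphi\in\Hom(Q,G)$, such that
\begin{equation}\label{eq:int}
\sum_\varphi a_\varphi\,|\varphi^{-1}(z)|=1\qquad\text{for all }z\in G.
\end{equation}
Indeed, it suffices to find them for each pair $Q_p$, $G_p$ and to take products. The two families of subspaces in the proof of Lemma~\ref{l:add}(2) have coprime multiplicities, so an integer combination of them satisfies \eqref{eq:int} for $z\ne0$. Summing over $z$ shows that the value at $0$ is then congruent to $1$ modulo $q_p$. It can be corrected by changing the coefficient of the zero map.

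Summing \eqref{eq:int} over $z$ gives $q\sum_\varphi a_\varphi=M$. Summing it against a nontrivial character $\gamma$ of $G$ gives $\sum_{\gamma\circ\varphi=1}a_\varphi=0$. Therefore $q\sum_{\gamma\circ\varphi\ne1}a_\varphi=M$.

Each homomorphism $(\varphi,0,0)$ has positive probability. Repeating the list of step 2, we may assume that it occurs there at least $|a_\varphi|$ times. Now change its multiplicity by $a_\varphi$, for every $\varphi$. By \eqref{eq:eig}, the eigenvalue of every character that is nontrivial on $G$ increases by $M$. So the new list realizes $(\mu_0+1)\one_G$. Every large integer is a nonnegative combination of $\mu_0$ and $\mu_0+1$, and Lemma~\ref{l:easy}(1) completes the proof.
\end{proof}

\section{Admissible parameters of perfect $2$-colorings of $H(n,q)$}\label{s:adm}

We first consider an arbitrary alphabet.

\begin{theorem}\label{th:all}
Let $q\ge2$, and let $b'$ and $c'$ be coprime positive integers such that $b'+c'$ divides a power of $q$. For all sufficiently large $g$, the pair $(gb',gc')$ is admissible if and only if $q$ divides $g(b'+c')$.
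\end{theorem}

\begin{proof}
The condition is necessary by \eqref{eq:feas}. If it holds, then $M=\operatorname{lcm}(q,b'+c')$ divides $g(b'+c')$. Apply Theorem~\ref{th:cover} with $\mu=g(b'+c')/M$, and then Lemma~\ref{l:easy}(3) with $t=c'M/(b'+c')$.
\end{proof}

\begin{corollary}
A number $\rho\in(0,1)$ is the density of a color in a perfect $2$-coloring of some $H(n,q)$ if and only if $\rho\in\Z[1/q]$.
\end{corollary}

For prime powers, no assumption on the ratio $b:c$ or on $\gcd(b,c)$ is needed.

\begin{theorem}\label{th:pp}
Let $q=p^s$ with $p$ prime. A feasible pair $(b,c)$ with $b\ge c$ is admissible in each of the following cases:
\begin{enumerate}
\item $c\ge q^4/8$;
\item $c>(p-1)^3$ and $b+c\ge q^{2s^2+2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $b+c=gp^m$ with $g$ coprime to $p$. By \eqref{eq:feas}, we have $m\ge s$ and $c=gc_0$ for an integer $c_0\le p^m/2$. By Lemma~\ref{l:easy}(3,4), it is enough to show either that $g\one_{\F_p^m}$ is realizable or that $(p^m-c_0,c_0)$ is admissible. By Lemma~\ref{l:add}(1,2), we may assume that $s\nmid m$ and $g<q^2/2$.

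In case (1), we have $c_0>q^2/4$. Hence $p^m>q^2/2$, and so $m\ge2s$. Write $m=(a+1)s+k$ with $a\ge1$ and $0<k<s$. Take $d=p^k$ and $|A|=q$, with the partition consisting of $A$ alone. Since $(d-1)^2<q^2/4$, Proposition~\ref{p:glue} applies.

In case (2), we have $p^m>q^{2s^2}$, so $m\ge2s^3$. By Lemma~\ref{l:add}(3), we may assume that $g\le p-1$. Then $c_0>(p-1)^2$. Since $s\ge2$, we have $m\ge s^2+2s$, and we can write
$$
m-s-1=j(s-1)+ks,\qquad2\le j\le s+1,\quad k\ge1.
$$
Let $A=\F_p^{m-s-1}$, and let $A_0$ be a subspace of dimension $j(s-1)\ge s$. By Lemma~\ref{l:bu}, we can partition $A_0$ into subspaces of dimension $s-1$, and $A\setminus A_0$ into subspaces of dimension $s$. Take for $E$ a hyperplane containing $A_0$, and apply Proposition~\ref{p:glue} with $d=p$ and $a=1$.
\end{proof}

\begin{corollary}\label{c:two}
For $q=2^s$, all but finitely many feasible pairs with $b\ge c\ge2$ are admissible.
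\end{corollary}

\begin{remark}\label{r:four}
For $q=4$, the same argument recovers the theorem of \cite{Besp}. Lemma~\ref{l:add} covers even $m$ and all $g\ge2$. For $g=1$ and odd $m\ge5$, use Proposition~\ref{p:glue} with $d=2$ and $|A|=4$. For $g=1$ and $m=3$, Lemma~\ref{l:sel} gives $c=2,3,4$.
\end{remark}

Finally, we show that exceptions do occur.

\begin{theorem}\label{th:false}
Let $q\ne8$. Every feasible pair with $b\ge c\ge2$ is admissible if and only if $q$ is prime or $q=4$.
\end{theorem}

\begin{proof}
The positive cases are known \cite{BKMTV,Besp}; see also Lemma~\ref{l:add}(1) and Remark~\ref{r:four}. If $q$ is odd and composite and $p$ is a prime divisor of $q$, then $(pq-2,2)$ is feasible and violates Theorem~\ref{th:local}. If $q\ge10$ is even, the same is true of $(4q-2,2)$. For $q=6$, the pair $(22,2)$ is feasible, and it is excluded by Proposition~\ref{p:six}.
\end{proof}

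\begin{remark}
Let $q=p^{2k}$. By Theorem~\ref{th:local} with $i=\sqrt q$, the feasible pairs $(q^{3/2}-c,c)$ with $c<\sqrt q$ are not admissible. So the bound in Theorem~\ref{th:pp}(1) must grow at least like a power of $q$, and the assumption on $b+c$ in Theorem~\ref{th:pp}(2) cannot be omitted.
\end{remark}

\section{Conclusion}\label{s:end}

We have shown that the conjecture of \cite{BKMTV} fails for almost all composite $q$, but holds asymptotically for every $q$ and holds for all large $c$ when $q$ is a prime power. We did not try to minimize the dimension $n$, and we have no useful estimate for the bound on $g$ in Theorem~\ref{th:all}.

Our results fall short of a complete description of the admissible pairs. For $q=8$, Corollary~\ref{c:two} leaves finitely many pairs, and we do not know whether all of them are admissible; one such pair is $(29,3)$. The two main remaining questions are the following.

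\begin{question}
Let $q$ be not a prime power. Is every feasible pair with $b\ge c$ and $c$ sufficiently large admissible? Theorem~\ref{th:all} says nothing about coprime $b$ and $c$, and in particular nothing about $1$-perfect codes.
\end{question}

\begin{question}
Let $q=p^s$ with $p$ odd and $s\ge2$. Which feasible pairs with $2\le c\le(p-1)^3$ are admissible for large $b$? For example, is $(3^m-2,2)$ admissible for $q=9$ and large odd $m$?
\end{question}

\end{document}
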